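\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\w}{\omega}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\cc}{\mathfrak c}
\newcommand{\upa}{{\uparrow}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\conc}{{}^\frown}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Monotonically normal groups which are not stratifiable]{Monotonically normal topological and quasitopological groups which are not stratifiable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct in ZFC a perfectly normal Boolean topological group which is not stratifiable, although all its finite powers are monotonically normal. This solves in the negative the problem of whether every monotonically normal topological group of countable pseudocharacter is stratifiable. We also construct a separable Fr\'echet--Urysohn quasitopological group of countable pseudocharacter which is monotonically normal but not stratifiable. This answers the quasitopological cases of three questions of Lipin and Reznichenko.
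\end{abstract}
\maketitle

A well-known theorem of Heath, Lutzer and Zenor \cite{HLZ} says that a space is stratifiable if and only if it is monotonically normal and semi-stratifiable. In the presence of an algebraic structure, monotone normality alone has strong consequences. Monotonically normal paratopological groups are hereditarily paracompact \cite{BV}. Monotonically normal topological vector spaces are stratifiable by a theorem of Shkarin \cite{Shk}. A topological group which is a generalized ordered space is either metrizable or a $P$-space \cite{LR}.

Shkarin's theorem does not extend to all topological groups. A non-discrete linearly ordered group which is a $P$-space is monotonically normal, and it fails to be stratifiable because its points are not $G_\delta$-sets. Gartside \cite{Gar} constructed a topological group which is not even linearly stratifiable, while all its finite powers are monotonically normal. This leaves the following question, recently recorded as open by Lipin and Reznichenko \cite{LR} in their discussion of problems of Collins \cite{Col} and Shkarin \cite{Shk}:
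\begin{quote}
\emph{Is every monotonically normal topological group of countable pseudocharacter stratifiable?}
\end{quote}
We shall show that the answer is negative. Moreover, it remains negative if all closed sets, and not only points, are required to be of type $G_\delta$. No additional set-theoretic assumptions are used.

Lipin and Reznichenko also ask whether a monotonically normal group with weaker continuity properties is stratifiable if it is separable, has countable pseudocharacter, or contains a non-trivial convergent sequence \cite[Questions 6, 8, 10]{LR}. They point out that for paratopological and semitopological groups all three questions are answered by the Sorgenfrey line, and they leave the case of quasitopological groups open. We shall answer the three remaining questions by a single counterexample.

Section~\ref{s1} contains the definitions, a test for non-stratifiability, and the statement of the two-cardinal diamond principle. In Section~\ref{s2} we describe a class of group topologies on groups of countable sets and show that all of them are monotonically normal. This already gives a simple counterexample to the displayed question (Example~\ref{ex}), which is not perfectly normal. In Section~\ref{s3} we derive a guessing lemma from the diamond principle. Section~\ref{s4} is devoted to our main result, Theorem~\ref{main}, which provides the perfectly normal example. Its proof uses an idea from Balogh's construction of a $Q$-set space \cite{Bal}: certain points assign integers in advance to the traces of arbitrary sets on a countable set. Quasitopological groups are treated in Section~\ref{s5}, which depends only on Section~\ref{s1}.

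\section{Preliminaries}\label{s1}

\subsection{Topological spaces and groups} All spaces in this paper are Hausdorff.

\begin{definition} A topological space $X$ is called
\begin{itemize}
\item {\em monotonically normal} if to each open set $U\subset X$ and point $x\in U$ one can assign an open neighborhood $\mu(x,U)$ of $x$ so that $\mu(x,U)\cap\mu(y,V)\ne\emptyset$ implies $y\in U$ or $x\in V$;
\item {\em semi-stratifiable} if to each open set $U\subset X$ one can assign closed sets $F_n(U)$, $n\in\w$, so that $U=\bigcup_{n\in\w}F_n(U)$, and $U\subset V$ implies $F_n(U)\subset F_n(V)$;
\item {\em stratifiable} if, in addition, the sets $F_n(U)$ can be chosen so that their interiors cover $U$;
\item {\em perfectly normal} if $X$ is normal and its closed subsets are of type $G_\delta$.
\end{itemize}
\end{definition}

Monotonically normal spaces are normal, and subspaces of semi-stratifiable spaces are semi-stratifiable; see \cite{Gru}. A space has {\em countable pseudocharacter} if its points are $G_\delta$-sets.

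A {\em quasitopological group} is a group with a topology in which the shifts and the inversion are continuous. All our groups consist of sets, and $x+y$ denotes the symmetric difference of $x$ and $y$. Such a group is {\em Boolean}, that is, $x+x=\emptyset$ for every $x$. For a family of sets $A$ we write $A+x=x+A=\{y+x:y\in A\}$.

\subsection{Spaces with open upper sets} For a point $x$ of a partially ordered set let $\upa x=\{y:x\le y\}$. Non-stratifiability will be detected by the following simple observation.

\begin{lemma}\label{l:order} Let $\le$ be a partial order on a semi-stratifiable space $X$ such that the set $\upa x$ is open for every $x\in X$. Then $X$ is a countable union of discrete subspaces.
\end{lemma}

\begin{proof} The sets $X_n=\{x\in X:x\in F_n(\upa x)\}$ cover $X$. Fix $x\in X_n$ and put $V=\{y\in X:y\not\le x\}$. This set is open, because $\upa y\subset V$ for all $y\in V$. Any point $y\in X_n\cap\upa x$ distinct from $x$ belongs to $V$, and hence $y\in F_n(\upa y)\subset F_n(V)$. Since $x\notin V$, the set $\upa x\setminus F_n(V)$ is a neighborhood of $x$ which meets $X_n$ only at $x$.
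\end{proof}

\subsection{The two-cardinal diamond} By $[\lambda]^{\le\w}$, $[\lambda]^\w$ and $\lambda^{<\w}$ we denote the families of countable subsets, countably infinite subsets and finite sequences of elements of a cardinal $\lambda$. The cardinality of the continuum is denoted by $\cc$. We need the following ZFC theorem of Donder and Matet \cite{DM}; see also \cite{Shi}.

\begin{theorem}\label{t:diamond} For every cardinal $\lambda>\cc$ there are sets $E_a\subset a$, $a\in[\lambda]^\w$, such that for every $X\subset\lambda$ the set $\{a\in[\lambda]^\w:X\cap a=E_a\}$ is stationary in $[\lambda]^\w$.
\end{theorem}

\section{Solid topologies on groups of countable sets}\label{s2}

Fix an uncountable cardinal $\lambda$ and let $\Lambda=[\lambda]^{\le\w}\times\w$. An element $(t,m)\in\Lambda$ will be called a {\em letter} with {\em body} $t$ and {\em level} $m$. Let $P$ be the Boolean group of all countable subsets of $\Lambda$. For $x\in P$ let $\sigma(x)\in[\lambda]^{\le\w}$ be the union of the bodies of the letters of $x$. For $s\in[\lambda]^{\le\w}$ and $n\in\w$ put
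$$I(s,n)=\{(t,m)\in\Lambda:s\subsetneq t,\ m\ge n\}\quad\mbox{and}\quad I(s)=I(s,0).$$
Observe that $x\cap I(\sigma(x))=\emptyset$ for every $x\in P$.

We write $x\sqsubseteq y$, and call $x$ an {\em initial part} of $y$, if $x+y\subset I(\sigma(x))$. Equivalently, $x\subset y$ and $y\setminus x\subset I(\sigma(x))$. The relation $\sqsubseteq$ is a partial order on $P$.

\begin{lemma}\label{l:compare} Let $x_i,y_i,z_i\in P$ for $i<k$. Put $s=\bigcup_{i<k}\sigma(x_i)$ and $s'=\bigcup_{i<k}\sigma(y_i)$. Assume that $x_i+z_i\subset I(s)$ and $y_i+z_i\subset I(s')$ for all $i<k$. Then either $x_i\subset y_i\subset z_i$ for all $i<k$, or $y_i\subset x_i\subset z_i$ for all $i<k$.

In particular, the initial parts of any element of $P$ form a chain under inclusion.
\end{lemma}

\begin{proof} Since $x_i$ misses $I(s)$ and $y_i$ misses $I(s')$, we have $x_i\cup y_i\subset z_i$. If both alternatives fail, then for some $i,j<k$ there are letters $(t,m)\in x_i\setminus y_i$ and $(t',m')\in y_j\setminus x_j$. The first of them lies in $y_i+z_i$ and the second in $x_j+z_j$. Therefore $t\subset s\subsetneq t'\subset s'\subsetneq t$, which is impossible.
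\end{proof}

\begin{definition} Let $H$ be a subgroup of $P$. A subgroup $V\subset H$ is {\em solid} in $H$ if it contains every $v\in H$ which is a subset of an element of $V$. A group topology on $H$ is {\em solid} if
\begin{itemize}
\item it has a neighborhood base at $\emptyset$ consisting of solid subgroups, and
\item all subgroups $U(s,n)=\{u\in H:u\subset I(s,n)\}$ are open.
\end{itemize}
\end{definition}

In a solid topology every upper set $\{y\in H:x\sqsubseteq y\}=x+U(\sigma(x),0)$ is open.

\begin{proposition}\label{p:MN} A subgroup $H\subset P$ with a solid topology is a zero-dimensional Hausdorff topological group of countable pseudocharacter, and all finite powers of $H$ are monotonically normal.
\end{proposition}

\begin{proof} Open subgroups are closed, and $\bigcap_{n\in\w}U(\emptyset,n)=\{\emptyset\}$. This proves the first assertion.

Given an open set $O\subset H^k$ and a point $\bar x=(x_i)_{i<k}\in O$, choose an open solid subgroup $V\subset U\big(\bigcup_{i<k}\sigma(x_i),0\big)$ with $\bar x+V^k\subset O$, and put $\mu(\bar x,O)=\bar x+V^k$. Assume that $\bar z\in\mu(\bar x,O)\cap\mu(\bar y,O')$. By Lemma~\ref{l:compare} and symmetry, we may assume that $x_i\subset y_i\subset z_i$ for all $i<k$. Then $x_i+y_i\subset x_i+z_i\in V$. As $V$ is solid, $\bar y\in\bar x+V^k\subset O$.
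\end{proof}

\begin{example}\label{ex} Let $\lambda=\w_1$ and endow $P$ with the group topology generated by the subgroups $U(s,n)$. Then $P$ is a monotonically normal topological group of cardinality $\cc$ and of countable pseudocharacter, which is not perfectly normal and hence not stratifiable.
\end{example}

\begin{proof} The topology is solid, so Proposition~\ref{p:MN} applies. The set $F$ of finite elements of $P$ is closed, because the upper set of an infinite element misses $F$. We show that $F$ is not of type $G_\delta$.

Let $O_k$, $k\in\w$, be open sets containing $F$. Starting with $x_0=\emptyset$, choose recursively points $x_k\in F$, countable sets $s_k\supset\sigma(x_k)$ and numbers $n_k$ such that
\begin{itemize}
\item the sequences $(s_k)$ and $(n_k)$ are non-decreasing;
\item $x_k+U(s_k,n_k)\subset O_k$;
\item $x_{k+1}$ is obtained by adding to $x_k$ one letter from $I(s_k,n_k)$.
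\end{itemize}
The set $x=\bigcup_{k\in\w}x_k$ is infinite, and $x+x_k\subset I(s_k,n_k)$ for all $k$. So $x\in\bigcap_{k\in\w}O_k\setminus F$.
\end{proof}

To obtain a perfectly normal group we shall have to control the points which, like the point $x$ above, are unions of their proper initial parts.

\begin{definition} A non-empty set $y\in P$ is a {\em limit} if it is the union of its proper initial parts. A set $u\in P$ {\em reaches} a set $b\in[\lambda]^{\le\w}$ if for every finite $e\subset b$ there is a letter $(t,m)\in u$ with $e\subset t\subsetneq b$.
\end{definition}

\begin{lemma}\label{l:reach}
\begin{enumerate}
\item The elements of $P$ which do not reach a given set $b$ form a solid subgroup of $P$ containing all finite sets. If $u$ reaches $b$, then $b\subset\sigma(u)$.
\item If $y$ is a limit, then the body of each letter of $y$ is a proper subset of $\sigma(y)$. Moreover, $y\setminus x$ reaches $\sigma(y)$ for every proper initial part $x$ of $y$. In particular, $y$ reaches $\sigma(y)$.
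\end{enumerate}
\end{lemma}

\begin{proof} 1. If finite sets $e$ and $e'$ witness that $u$ and $u'$ do not reach $b$, then $e\cup e'$ witnesses this for every subset of $u\cup u'$. For a finite set $u$ we get a witness by choosing a point of $b\setminus t$ for each letter $(t,m)\in u$ with $t\subsetneq b$. The last statement is obvious.

2. Each letter of $y$ belongs to a proper initial part $x'$, and $\sigma(x')\subsetneq\sigma(y)$. Let $e\subset\sigma(y)$ be finite. The proper initial parts of $y$ form a chain, so one of them, say $x'$, satisfies $x\subset x'$ and $e\subset\sigma(x')$. The body of any letter of $y\setminus x'$ contains $e$.
\end{proof}

\section{A guessing lemma}\label{s3}

In this and the next section $\lambda=\cc^+$. Then $|P|=\lambda^\w=\lambda$. By $\mathcal P(P)$ we denote the family of all subsets of $P$.

\begin{definition} A {\em scheme} is a family $\Sigma=(x_\eta,\ell_\eta)_{\eta\in\lambda^{<\w}}$, where $x_\eta\in P$ and $\ell_\eta$ is a function from a finite subfamily of $\mathcal P(P)$ to $\w$, such that for all $\eta\in\lambda^{<\w}$ and $\gamma<\lambda$
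\begin{itemize}
\item $x_\eta$ is a proper initial part of $x_{\eta\conc\gamma}$ and $\gamma\in\sigma(x_{\eta\conc\gamma})$;
\item the function $\ell_{\eta\conc\gamma}$ extends $\ell_\eta$.
\end{itemize}
\end{definition}

The next lemma is a principle of the type of Shelah's black boxes. It is essential for us that only one point $z_a$ is attached to each set $a$.

\begin{lemma}\label{l:guess} There are a set $S\subset[\lambda]^\w$ and, for each $a\in S$, a limit $z_a\in P$ with $\sigma(z_a)=a$ and a function $\varphi_a:\mathcal P(P)\to\w$, with the following property. For every scheme $(x_\eta,\ell_\eta)_{\eta\in\lambda^{<\w}}$ there exist $a\in S$ and $f\in\lambda^\w$ such that $z_a=\bigcup_{k\in\w}x_{f|k}$ and $\varphi_a$ extends $\ell_{f|k}$ for every $k\in\w$.
\end{lemma}

\begin{proof} Fix sets $E_a$ as in Theorem~\ref{t:diamond}, a bijection $c:\lambda^{<\w}\to\lambda$, and an injective enumeration $P=\{p_\gamma:\gamma<\lambda\}$. For $a\in[\lambda]^\w$ put $P_a=\{p_\gamma:\gamma\in a\}$ and fix a surjection $f_a:\w\to a$.

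For each scheme $\Sigma=(x_\eta,\ell_\eta)$ fix enumerations $\dom\,\ell_\eta=\{B_{\eta,i}:i<m_\eta\}$. Let $X(\Sigma)\subset\lambda^{<\w}$ consist of the sequences
\begin{itemize}
\item $(0,0,\gamma)\conc\eta$, where $x_\eta=p_\gamma$;
\item $(1,i,n)\conc\eta$, where $i<m_\eta$ and $\ell_\eta(B_{\eta,i})=n$;
\item $(2,i,\gamma)\conc\eta$, where $i<m_\eta$ and $p_\gamma\in B_{\eta,i}$.
\end{itemize}
We say that $a\in[\lambda]^\w$ {\em fits} $\Sigma$ if
\begin{enumerate}
\item[(i)] $\w\subset a$ and $c(a^{<\w})=a$;
\item[(ii)] for every $\eta\in a^{<\w}$ we have $x_\eta\in P_a$ and $\sigma(x_\eta)\subset a$, and distinct members of $\dom\,\ell_\eta$ have distinct traces on $P_a$;
\item[(iii)] $c(X(\Sigma))\cap a=E_a$.
\end{enumerate}
The sets satisfying (i) and (ii) form a closed unbounded subset of $[\lambda]^\w$. Hence for every scheme there is a set which fits it.

Let $S$ be the family of all sets that fit at least one scheme. For $a\in S$ choose a scheme $\Sigma'=(x'_\eta,\ell'_\eta)$ which $a$ fits, and put $z_a=\bigcup_{k\in\w}x'_{f_a|k}$. The sets $x'_{f_a|k}$ are proper initial parts of $z_a$, so $z_a$ is a limit. We have $\sigma(z_a)\subset a$ by (ii), and $a\subset\sigma(z_a)$ because $f_a$ is surjective. By (ii), distinct members of the domain of the function $\ell'=\bigcup_{k\in\w}\ell'_{f_a|k}$ have distinct traces on $P_a$. So we can define $\varphi_a(B)=\ell'(B')$ if $B\cap P_a=B'\cap P_a$ for some $B'\in\dom\,\ell'$, and $\varphi_a(B)=0$ if there is no such $B'$.

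Now let $\Sigma=(x_\eta,\ell_\eta)$ be any scheme, let $a$ fit $\Sigma$, and let $\Sigma'$ be the scheme chosen for $a$. By (i) and (iii), $X(\Sigma)\cap a^{<\w}=X(\Sigma')\cap a^{<\w}$. So for each $\eta\in a^{<\w}$ we have $x_\eta=x'_\eta$, and for each $B\in\dom\,\ell_\eta$ there is $B'\in\dom\,\ell'_\eta$ with $B\cap P_a=B'\cap P_a$ and $\ell_\eta(B)=\ell'_\eta(B')$. Thus $a$ and $f=f_a$ are as required.
\end{proof}

\section{A perfectly normal example}\label{s4}

We are now ready for the main result.

\begin{theorem}\label{main} There is a Boolean topological group $G$ of cardinality $\cc^+$ such that
\begin{enumerate}
\item $G$ is zero-dimensional and all finite powers of $G$ are monotonically normal;
\item $G$ is perfectly normal;
\item $G$ is a Baire space without isolated points;
\item $G$ is not semi-stratifiable, and hence not stratifiable.
\end{enumerate}
\end{theorem}

\begin{proof} Take $S$, $z_a$ and $\varphi_a$ from Lemma~\ref{l:guess}. Let $G$ be the subgroup of $P$ generated by the finite sets and the points $z_a$, $a\in S$. Clearly $|G|=\lambda=\cc^+$. For $p,x\in P$ put
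$$\pi_p(x)=p\cup\big(x\cap I(\sigma(p))\big).$$
First we show that every limit in $G$ ends like one of the generators.

\begin{claim}\label{c:limit} If $y\in G$ is a limit, then the set $a=\sigma(y)$ belongs to $S$. Moreover, there is a letter $i_y\in y$ such that $\pi_x(z_a)=y$ whenever $i_y\in x\sqsubseteq y$.
\end{claim}

\begin{proof} Write $y=w+\sum_{b\in K}z_b$, where $w\in P$ and $K\subset S$ are finite. We shall repeatedly use Lemma~\ref{l:reach}.

No member of $K$ properly contains $a$. Otherwise take a maximal $b\in K$ with $b\supsetneq a$. None of the sets $y$, $w$ and $z_{b'}$, $b'\in K\setminus\{b\}$, reaches $b$. But their sum $z_b$ does, which is impossible.

Consequently the set $u=w+\sum_{b\in K\setminus\{a\}}z_b$ does not reach $a$. Since $y$ reaches $a$, we conclude that $a\in K$ and $u=y+z_a$. The bodies of all letters of $u$ are then proper subsets of $a$. Hence some finite set $e\subset a$ is contained in none of these bodies. Choose a letter $i_y\in y$ whose body contains $e$. If $i_y\in x\sqsubseteq y$, then $e\subset\sigma(x)$, so $u\cap I(\sigma(x))=\emptyset$ and
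$$y=x\cup\big(y\cap I(\sigma(x))\big)=x\cup\big(z_a\cap I(\sigma(x))\big)=\pi_x(z_a).$$
\end{proof}

Next we define the topology. A {\em test} is a triple $\theta=(A,p,n)$ with $A\subset G$, $p\in G$ and $n\in\w$. For such a test and $x\in P$ put
$$
\begin{aligned}
B_\theta(x)&=A+x+\pi_p(x),\\
D_\theta&=\{a\in S:z_a\in B_\theta(z_a)\mbox{ and }\varphi_a(B_\theta(z_a))\le n\},\\
V_\theta&=\{u\in G:u\subset I(\sigma(p),n)\mbox{ and $u$ reaches no $a\in D_\theta$}\}.
\end{aligned}
$$
Since $x+\pi_p(x)=p+\big(x\setminus I(\sigma(p))\big)$, we have
\begin{equation}\label{eq:shadow}
B_\theta(x)=B_\theta(x')\quad\mbox{whenever }x+x'\subset I(\sigma(p)).
\end{equation}
By Lemma~\ref{l:reach}(1), $V_\theta$ is a solid subgroup of $G$. For a finite set $T$ of tests let $V_T=G\cap\bigcap_{\theta\in T}V_\theta$.

Define families $\A_\xi$, $\xi<\lambda^+$, by recursion. Let $\A_0=\{\emptyset\}$. For $\xi>0$ let $\A_\xi$ consist of all sets $A\subset G$ with the following property: for each $y\in A$ there is a finite set $T$ of tests whose first coordinates belong to $\bigcup_{\zeta<\xi}\A_\zeta$ and such that $(y+V_T)\cap A=\{y\}$. Put $\A=\bigcup_{\xi<\lambda^+}\A_\xi$. A test $(A,p,n)$ is {\em admissible} if $A\in\A$, and its {\em rank} is the least $\xi$ with $A\in\A_\xi$.

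Endow $G$ with the group topology in which the subgroups $V_T$, where $T$ runs over the finite sets of admissible tests, form a neighborhood base at $\emptyset$. Observe that $V_{(\emptyset,p,n)}=U(\sigma(p),n)$, and that every countable $s\subset\lambda$ equals $\sigma(p)$ for the set $p=\{(s,0)\}\in G$. So this topology is solid, and statement (1) follows from Proposition~\ref{p:MN}.

Since $|G|=\lambda$ and the cardinal $\lambda^+$ is regular, every discrete subspace of $G$ belongs to $\A$.

\begin{claim}\label{c:perfect} Every closed set $F\subset G$ is of type $G_\delta$.
\end{claim}

\begin{proof} Consider the open neighborhoods $O_n=\bigcup_{x\in F}\big(x+U(\sigma(x),n)\big)$ of $F$ and put $A=\bigcap_{n\in\w}O_n\setminus F$. It suffices to write $A$ as a countable union of closed subsets of $G$.

If $y\in A$, then for each $n$ some proper initial part of $y$ belongs to $F$ and contains all letters of $y$ of level less than $n$. Thus $y$ is a limit, and it is the union of its initial parts that belong to $F$.

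We check that the subspace $A$ is discrete. Given $y\in A$, choose an open solid subgroup $V\subset U(\sigma(y),0)$ such that $y+V$ misses $F$. Suppose that $y+V$ contains a point $y'\in A\setminus\{y\}$. Then $y\sqsubseteq y'$. Some $x\in F$ with $x\sqsubseteq y'$ contains a letter of $y'\setminus y$. By Lemma~\ref{l:compare}, $y\subset x\subset y'$. Since $V$ is solid, $x\in y+V$, which contradicts the choice of $V$. So $A$ is discrete, and hence $A\in\A$.

For $n\in\w$ let $A_n$ be the set of all $y\in A$ such that
\begin{itemize}
\item the letter $i_y$ from Claim~\ref{c:limit} has level less than $n$, and
\item $\varphi_a(A+z_a+y)\le n$, where $a=\sigma(y)$.
\end{itemize}
Then $A=\bigcup_{n\in\w}A_n$. To see that $A_n$ is closed, take any $x\in G\setminus A_n$ and consider the admissible test $\theta=(A,x,n)$. Suppose that the neighborhood $x+V_\theta$ contains a point $y\in A_n$, and let $a=\sigma(y)$. Then $x$ is a proper initial part of $y$. All letters of $y\setminus x$ have level at least $n$, so $i_y\in x$. By Claim~\ref{c:limit}, $\pi_x(z_a)=y$. Hence the set $B_\theta(z_a)=A+z_a+y$ contains $z_a$, and $\varphi_a(B_\theta(z_a))\le n$. This means that $a\in D_\theta$. But the element $y\setminus x$ of $V_\theta$ reaches $a$ by Lemma~\ref{l:reach}(2), a contradiction.
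\end{proof}

Together with (1), this proves (2). It remains to show that the topology is not too strong.

A {\em condition} is a pair $(x,T)$, where $x\in G$ and $T$ is a finite set of admissible tests. It determines the basic open set $O(x,T)=x+V_T$. A condition $(x',T')$ {\em refines} $(x,T)$ if $T\subset T'$ and $x'\in O(x,T)$. In this case $O(x',T')\subset O(x,T)$, and $B_\theta(x')=B_\theta(x)$ for all $\theta\in T$ by \eqref{eq:shadow}. Refinement is a transitive relation.

\begin{claim}\label{c:move} For any condition $(x,T)$ and any $\gamma<\lambda$ there is a refinement $(x',T')$ such that $T'\setminus T$ consists of tests of rank $0$, and every $y\in O(x',T')$ satisfies $y\ne x$ and $\gamma\in\sigma(y)$. In particular, $G$ has no isolated points.
\end{claim}

\begin{proof} Choose a letter $(t,m)$ such that $\sigma(x)\cup\{\gamma\}\subsetneq t$, and such that $\sigma(p)\subsetneq t$ and $n\le m$ for all $(A,p,n)\in T$. Finite sets reach nothing, so $\{(t,m)\}\in V_T$. Put $x'=x\cup\{(t,m)\}$ and $T'=T\cup\{(\emptyset,x',0)\}$. Every element of $O(x',T')$ contains the letter $(t,m)$, which does not belong to $x$.
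\end{proof}

A test $\theta\in T$ is {\em active} in a condition $(x,T)$ if $O(x,T)\cap B_\theta(x)\ne\emptyset$. A condition without active tests is called {\em clean}. Tests of rank $0$ are never active. A test $\theta\in T$ which is not active in $(x,T)$ is not active in any refinement of $(x,T)$.

\begin{claim}\label{c:clean} Every condition has a clean refinement.
\end{claim}

\begin{proof} Assume that $(x,T)$ is not clean. Let $\xi>0$ be the largest rank of its active tests, let $k$ be the number of active tests of rank $\xi$, and let $\theta=(A,p,n)$ be one of them. Take a point $y\in O(x,T)\cap B_\theta(x)$. The set $B=B_\theta(x)$ is a shift of the set $A\in\A_\xi$. Hence there is a finite set $T_1$ of admissible tests of rank less than $\xi$ such that $(y+V_{T_1})\cap B=\{y\}$.

Apply Claim~\ref{c:move} to the condition $(y,T\cup T_1)$. We obtain a refinement $(x',T')$ of $(x,T)$ with $O(x',T')\subset(y+V_{T_1})\setminus\{y\}$. So $\theta$ is not active in $(x',T')$, and all tests in $T'\setminus T$ have rank less than $\xi$. Therefore either $(x',T')$ is clean, or its pair $(\xi',k')$ is lexicographically smaller than $(\xi,k)$. After finitely many such steps we arrive at a clean condition.
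\end{proof}

\begin{claim}\label{c:Baire} The space $G$ is Baire.
\end{claim}

\begin{proof} Let $W\subset G$ be a non-empty open set and let $W_k$, $k\in\w$, be dense open subsets of $G$. By induction on the length $|\eta|$ we choose conditions $(x_\eta,T_\eta)$, $\eta\in\lambda^{<\w}$, such that
\begin{enumerate}
\item[(a)] $(x_\eta,T_\eta)$ is clean and $(\emptyset,x_\eta,0)\in T_\eta$;
\item[(b)] $O(x_\eta,T_\eta)\subset W\cap W_{|\eta|}$;
\item[(c)] $(x_{\eta\conc\gamma},T_{\eta\conc\gamma})$ refines $(x_\eta,T_\eta)$, $x_{\eta\conc\gamma}\ne x_\eta$, and $\gamma\in\sigma(x_{\eta\conc\gamma})$.
\end{enumerate}
To pass from $\eta$ to $\eta\conc\gamma$, first apply Claim~\ref{c:move}. Then refine the resulting condition so that its open set lies in $W_{|\eta|+1}$, apply Claim~\ref{c:clean}, and add the test of rank $0$ required in (a). The condition for the empty sequence is obtained in the same way, starting from a basic open subset of $W\cap W_0$.

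The finite families $\mathcal B_\eta=\{B_\theta(x_\eta):\theta\in T_\eta\}$ satisfy $\mathcal B_\eta\subset\mathcal B_{\eta\conc\gamma}$. Define functions $\ell_\eta:\mathcal B_\eta\to\w$ recursively. The function $\ell_\eta$ extends the functions defined for the proper initial segments of $\eta$. To each new member of $\mathcal B_\eta$ it assigns a number which exceeds the third coordinates of all tests in $T_\eta$.

By (a) and (c), the family $(x_\eta,\ell_\eta)$ is a scheme. Take $a\in S$ and $f\in\lambda^\w$ given by Lemma~\ref{l:guess}. Write $x_k$, $T_k$, $\mathcal B_k$, $\ell_k$ for the objects with index $f|k$, and put $z=z_a=\bigcup_{k\in\w}x_k\in G$. We prove by induction on $k$ that $z\in O(x_k,T_k)$. By (b), this will show that $z\in W\cap\bigcap_{k\in\w}W_k$.

Fix $k$ and a test $\theta=(A,p,n)\in T_k$. We must check that $z\setminus x_k\in V_\theta$. The set $z\setminus x_k$ is the union of the sets $x_l\setminus x_k$, $l>k$, each of which belongs to $V_\theta$. Hence $z\setminus x_k\subset I(\sigma(p),n)$. By \eqref{eq:shadow}, the set $B=B_\theta(z)$ coincides with $B_\theta(x_k)\in\mathcal B_k$.

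Suppose that $z\setminus x_k$ reaches some $b\in D_\theta$. Then $b\subset\sigma(z)=a$. If $b\ne a$, choose $\gamma\in a\setminus b$ and $l>k$ with $\gamma\in\sigma(x_l)$. The bodies of all letters of $z\setminus x_l$ contain $\gamma$, so none of them is a subset of $b$. Therefore already $x_l\setminus x_k$ reaches $b$, contradicting $x_l\setminus x_k\in V_\theta$.

So $b=a$, and the inclusion $a\in D_\theta$ means that $z\in B$ and $\ell_k(B)=\varphi_a(B)\le n$. By the definition of $\ell_k$, the latter inequality is possible only if $k>0$ and $B\in\mathcal B_{k-1}$. But the condition $(x_{k-1},T_{k-1})$ is clean, and $z\in O(x_{k-1},T_{k-1})$ by the inductive hypothesis. Hence $z\notin B$. This contradiction completes the induction.
\end{proof}

Claims~\ref{c:move} and \ref{c:Baire} give (3). Discrete subspaces of a space without isolated points are nowhere dense. So, by (3), $G$ is not a countable union of discrete subspaces. Since the upper sets of the order $\sqsubseteq$ are open in $G$, statement (4) follows from Lemma~\ref{l:order}.
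\end{proof}

If the countable power of a space $X$ is monotonically normal, then $X$ is stratifiable \cite{HLZ}. Theorem~\ref{main} shows that finite powers do not suffice even for perfectly normal spaces.

\begin{corollary} A perfectly normal space whose finite powers are all monotonically normal need not be stratifiable.
\end{corollary}

The group of Theorem~\ref{main} is larger than the group of Example~\ref{ex}, and both groups are zero-dimensional. The following questions remain open to us.

\begin{problem} Is there in ZFC a perfectly normal, monotonically normal, non-stratifiable topological group of cardinality at most $\cc$?
\end{problem}

\begin{problem} Is every connected monotonically normal topological group stratifiable?
\end{problem}

\section{A separable quasitopological example}\label{s5}

In a solid topology every countable set is closed. Indeed, if $Y$ is countable, $x\notin Y$ and $s=\bigcup_{y\in Y}\sigma(x+y)$, then $x+U(s,0)$ misses $Y$. So the groups constructed above are not separable and contain no non-trivial convergent sequences. For quasitopological groups both properties can be achieved by a different construction. It is based on the classical pair of orthogonal families formed by the left and the right turns of the branches of the binary tree; cf.\ \cite{Tod}.

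\begin{theorem}\label{t:quasi} There is a separable Fr\'echet--Urysohn Boolean quasitopological group $Q$ without isolated points, which is zero-dimensional, monotonically normal and of countable pseudocharacter, but is not semi-stratifiable.
\end{theorem}

\begin{proof} Order the set $N=2^{<\w}$ in type $\w$ so that shorter sequences come first, and put $N_\nu=\{\nu'\in N:\nu'\le\nu\}$. For $r\in2^\w$ let
$$L_r=\{r|k:r(k)=0\}\quad\mbox{and}\quad R_r=\{r|k:r(k)=1\}.$$
Any two sets $L_r$ and $R_q$ have at most one common point. Put
$$
\begin{aligned}
\I&=\{B\subset N:B\cap L_r\mbox{ is finite for all }r\in2^\w\},\\
Q&=\{x\subset N:x\cap B\mbox{ is finite for all }B\in\I\}.
\end{aligned}
$$
Then $\I$ is an ideal containing the finite sets and the sets $R_r$, and $N\notin\I$. The family $Q$ is a Boolean group containing the finite sets and the sets $L_r$.

For distinct $x,y\in Q$ let $\Delta(x,y)=\min(x+y)$. For $x\in Q$ and $B\in\I$ put
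$$W(x,B)=\{x\}\cup\{y\in Q\setminus\{x\}:\Delta(x,y)\notin B\}.$$
In particular, $W(x,N_\nu)=\{y\in Q:y\cap N_\nu=x\cap N_\nu\}$. Observe that
\begin{equation}\label{eq:delta}
\mbox{if $\nu=\Delta(x,y)$ and $z\in W(y,N_\nu)$, then $z\ne x$ and $\Delta(x,z)=\nu$.}
\end{equation}
It follows that the sets $W(x,B)$, $B\in\I$, form neighborhood bases at the points $x$ for a topology on $Q$, in which all of them are open and closed. Since $\bigcap_{\nu\in N}W(x,N_\nu)=\{x\}$, this topology is Hausdorff and has countable pseudocharacter. The shifts preserve $\Delta$, and the inversion is the identity map. So $Q$ is a quasitopological group.

Given $x\in Q$ and $B\in\I$, take $\nu\in N\setminus B$. The finite set $(x\cap N_\nu)+\{\nu\}$ belongs to $W(x,B)\setminus\{x\}$. Hence $Q$ is separable and has no isolated points.

Let $x\in\overline Y\setminus Y$ for some $Y\subset Q$. The set $M=\{\Delta(x,y):y\in Y\}$ is not in $\I$, since otherwise $W(x,M)$ would miss $Y$. So for some $r\in2^\w$ there are points $y_k\in Y$, $k\in\w$, such that the nodes $\Delta(x,y_k)$ are pairwise distinct elements of $L_r$. The sequence $(y_k)$ converges to $x$. Thus $Q$ is Fr\'echet--Urysohn.

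\begin{claim} The space $Q$ is monotonically normal.
\end{claim}

\begin{proof} For an open set $U$ and a point $x\in U$ choose $B\in\I$ with $W(x,B)\subset U$. Then choose $\nu\in N$ with $x\cap B\subset N_\nu$, and put $\mu(x,U)=W(x,B\cup N_\nu)$.

Let $V$ be an open neighborhood of a point $y$, and let $B'\in\I$ be the set chosen for the pair $(y,V)$. Assume that $y\notin U$ and $x\notin V$. Then $\delta=\Delta(x,y)\in B\cap B'$. By symmetry we may assume that $\delta\in x$, and then $\delta\le\nu$. By \eqref{eq:delta}, every $z\in\mu(x,U)$ satisfies $\Delta(y,z)=\delta\in B'$. So $\mu(x,U)$ misses the set $W(y,B')\supset\mu(y,V)$.
\end{proof}

\begin{claim} The subspace $X=\{L_r:r\in2^\w\}$ of $Q$ is not semi-stratifiable.
\end{claim}

\begin{proof} Order $2^\w$ lexicographically. For distinct $q,r\in2^\w$ the sets $L_q$ and $L_r$ are distinct, and $\Delta(L_q,L_r)$ is the longest common initial segment of $q$ and $r$. This node belongs to $R_q$ if $r<q$, and to $L_q$ if $r>q$. Identify $X$ with $2^\w$. Then the upper set $\upa q=W(L_q,R_q)\cap X$ is open in $X$.

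On the other hand, every $B\in\I$ has finite intersection with $L_q$. So every neighborhood of $q$ in $X$ contains the set $\{r\ge q:r|k=q|k\}$ for some $k$. Hence each point $q$ of a discrete subspace $Y\subset X$ is, for some $k$, the largest element of $Y$ extending $q|k$. It follows that $Y$ is countable. Since $X$ is uncountable, Lemma~\ref{l:order} shows that $X$ is not semi-stratifiable.
\end{proof}

As semi-stratifiability is hereditary, $Q$ is not semi-stratifiable.
\end{proof}

A non-discrete Fr\'echet--Urysohn space contains a non-trivial convergent sequence. So we obtain negative answers to the quasitopological cases of Questions 6, 8 and 10 of \cite{LR}.

\begin{corollary} A separable monotonically normal quasitopological group which has countable pseudocharacter and contains a non-trivial convergent sequence need not be stratifiable.
\end{corollary}

\begin{thebibliography}{99}

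\bibitem{Bal} Z.~Balogh, {\em There is a $Q$-set space in ZFC}, Proc. Amer. Math. Soc. {\bf 113} (1991), 557--561.

\bibitem{BV} R.~Buzyakova, \c C.~Vural, {\em Stationary sets in topological and paratopological groups}, Houston J. Math. {\bf 40} (2014), 267--273.

\bibitem{Col} P.J.~Collins, {\em Monotone normality}, Topology Appl. {\bf 74} (1996), 179--198.

\bibitem{DM} H.-D.~Donder, P.~Matet, {\em Two cardinal versions of diamond}, Israel J. Math. {\bf 83} (1993), 1--43.

\bibitem{Gar} P.M.~Gartside, {\em Monotone normality in products}, Topology Appl. {\bf 91} (1999), 181--195.

\bibitem{Gru} G.~Gruenhage, {\em Generalized metric spaces}, in: Handbook of Set-Theoretic Topology, North-Holland, Amsterdam, 1984, 423--501.

\bibitem{HLZ} R.W.~Heath, D.J.~Lutzer, P.L.~Zenor, {\em Monotonically normal spaces}, Trans. Amer. Math. Soc. {\bf 178} (1973), 481--493.

\bibitem{LR} A.~Lipin, E.~Reznichenko, {\em Homogeneous linearly ordered spaces}, preprint (2026), arXiv:2609.15499.

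\bibitem{Shi} M.~Shioya, {\em Diamonds on $\mathcal P_\kappa\lambda$}, in: Computational Prospects of Infinity, Part II, World Scientific, 2008.

\bibitem{Shk} S.A.~Shkarin, {\em Monotonically normal topological vector spaces are stratifiable}, Topology Appl. {\bf 136} (2004), 129--134.

\bibitem{Tod} S.~Todor\v cevi\'c, {\em Analytic gaps}, Fund. Math. {\bf 150} (1996), 55--66.

\end{thebibliography}
\end{document}
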